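\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SPT}{\operatorname{SPT}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Free fermion phases without stabilization:\\ The optimal stable range}
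\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stehouwer classified the free fermion phases protected by a real $\Z_2$-graded $C^*$-algebra $A$ by the group $K_2(A^{op})$, under an equivalence that allows arbitrarily many bands to be added.
We remove this stabilization for separable unital symmetry algebras of finite nuclear dimension.
In an explicit and optimal range, the $K$-theory class is a complete homotopy invariant of Hamiltonians on a fixed Majorana space, and the higher homotopy groups of the space of Hamiltonians are $K_{k+2}(A^{op})$.
Only the finite-dimensional irreducible representations restrict the range, and outside the range they account for the whole difference from $K$-theory.
When there are no such representations, and $A\otimes Cl_{-1}$ also has finite nuclear dimension, we determine by traces which classes occur.
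This gives the unstable classification for all magnetic space groups with irrational flux.
\end{abstract}

\tableofcontents

\section{Introduction}

The use of $K$-theory to classify gapped free fermions goes back to Kitaev~\cite{Kit}.
Stehouwer~\cite{St} gave a general formulation which needs no conserved charge.
The symmetries form a real $\Z_2$-graded $C^*$-algebra $A$, and the Majorana fields form a finitely generated projective $A$-module $M$.
A flattened gapped Hamiltonian is a \emph{polarization}, an operator $J$ on $M$ with $J^2=-1$ and $Ja=(-1)^{|a|}aJ$.
His main theorem \cite[Theorem 1.1]{St} identifies the group $\SPT^A$ of formal differences $[J,J']$ of polarizations with $K_2(A^{op})$.

This is a stable statement.
The equation $[J,J']=0$ says that $J$ and $J'$ become homotopic after both are stacked with a third system.
It does not say that they are connected in the space $\Pol_A(M)$ of polarizations on $M$.
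Hopf insulators~\cite{MRW} and fragile phases~\cite{PWV} show that the two relations differ.

Unstable results are known mainly in two regimes.
The first is band theory, where the irreducible representations of $A$ have bounded dimension.
Here obstruction theory gives stable ranges: see Kennedy--Zirnbauer~\cite{KZ} for the tenfold way, Bakuradze--Meyer~\cite{BM} for equivariant bundles, and Phillips~\cite{Ph} for complex subhomogeneous algebras.
The second consists of complex algebras with strong divisibility properties, where no stabilization is needed.
These include irrational noncommutative tori~\cite{Rie}, Jiang--Su stable algebras~\cite{Ji}, and simple pure algebras whose quasitraces are traces~\cite{EHS}.
According to the preprint \cite{OAI}, a separable complex algebra of finite nuclear dimension without elementary subquotients is Jiang--Su stable, so that \cite{Ji} applies to it.
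In another direction, Chung--Shapiro~\cite{CS} compute the path components of a space of disordered Hamiltonians with internal symmetries.

In this paper we treat all separable unital real graded symmetry algebras of finite nuclear dimension~\cite{WZ}.
They need not be simple or stably finite, and they may have finite-dimensional representations and elementary subquotients.
We consider \emph{full} polarizations, those in which every irreducible type of band occurs.
To such a $J$ we attach a number $c(J)$, computed from the multiplicities of the finite-dimensional irreducible representations and the dimensions of the families they form (Definition~\ref{def:range}).

\begin{theorem}[Theorem \ref{th:main}]\label{th:intro1}
Let $A$ be a separable unital real $\Z_2$-graded $C^*$-algebra of finite nuclear dimension, and let $J\in\Pol_A(M)$ be full with $c(J)\ge1$.
A full polarization $J'$ on $M$ is homotopic to $J$ if and only if $[J,J']=0$ in $K_2(A^{op})$.
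Moreover, the stabilization map
\[
\pi_k(\Pol_A(M),J)\to K_{k+2}(A^{op})
\]
is bijective for $1\le k<c(J)$ and surjective for $k=c(J)$.
\end{theorem}

The range is optimal in each of the ten symmetry classes, and finite nuclear dimension cannot be weakened to nuclearity (Section~\ref{sec:examples}).
A relative version of the theorem reduces the classification outside the range to $K$-theory and band theory (Conclusion~\ref{con:band}).
If $A$ has no finite-dimensional representations then $c(J)=\infty$, and we can also say which classes occur on a given $M$.

\begin{theorem}[Theorem \ref{th:complete}]
Suppose in addition that $A$ has no finite-dimensional representations and that $R=A\otimes Cl_{-1}$ has finite nuclear dimension.
Then the path components of full polarizations on $M$ correspond bijectively to those $x\in K_2(A^{op})$ whose band class $[M_J]+\partial x\in K_0(R)$ is strictly positive on every tracial state.
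Each component has homotopy groups $\pi_k=K_{k+2}(A^{op})$ for all $k\ge1$.
\end{theorem}

The main new ingredient is a paving theorem for real graded algebras (Proposition~\ref{prop:paving}), which replaces general position.
Its proof uses Robert's comparison theorem~\cite{Ro}.
It also uses two known devices: approximate multiplicative domains~\cite{KW}, and the selection of a minimal projection in each block of a finite-dimensional approximation, which goes back to Kirchberg and Winter and is used by Robert--Tikuisis~\cite{RT}.
The elementary operations in Section~\ref{sec:stability} follow the stable rank arguments of Bass and Rieffel~\cite{Rie}, and the induction over ideals is in the spirit of Thomsen~\cite{Th}.
Our proofs do not use the unstable results quoted above.

Section~\ref{sec:phases} defines the stable range and deduces the classification from two theorems about modules.
Section~\ref{sec:paving} proves the paving theorem.
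Sections~\ref{sec:stability} and~\ref{sec:existence} prove the two module theorems, on uniqueness and on existence.
Section~\ref{sec:examples} treats the tenfold way, optimality and magnetic groups.

\subsubsection*{Conventions}

All $C^*$-algebras are separable and real unless stated otherwise, and ideals are closed.
The $K$-theory of graded algebras follows \cite{St}, while $K_0(R)$ and $K_0(B)$ denote ordinary Grothendieck groups.
We use the involution to regard left modules as right Hilbert modules.
An \emph{embedding} of Hilbert modules preserves inner products and need not be adjointable.

Nuclear dimension, Cuntz classes $[a]$ and traces refer to the complexification, and $\pi$ always denotes an irreducible representation of the complexification.
For a positive element $a$ of an algebra $B$ we write $a_{[t]}=(a-t)_+$ and $\Her(a)=\ol{aBa}$.
A map is \emph{$k$-connected} if it is bijective on homotopy groups below degree $k$ and surjective in degree $k$.

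\section{Unstable free fermion phases and \texorpdfstring{$K$}{K}-theory}
\label{sec:phases}

\subsection{Polarizations as modules}

Let $A$ be unital with grading automorphism $\alpha$.
We regard
\[
R:=A\otimes Cl_{-1}=A\oplus Aj,\qquad j^*=-j,\quad j^2=-1,\quad ja=\alpha(a)j,
\]
as an ungraded algebra.
A polarization $J$ extends $M$ to an $R$-module $M_J$.
This module is a summand of the one induced from $M$, so it is finitely generated projective.
We abbreviate the Karoubi triple $[M,J,J']$ to $[J,J']$ and define $\partial\colon\SPT^A\to K_0(R)$ by $\partial[J,J']=[M_{J'}]-[M_J]$.

\begin{definition}
A finitely generated projective module is \emph{full} if a finite sum of copies of it has a nonzero free summand.
A polarization $J$ is \emph{full} if $M_J$ is a full $R$-module.
In that case $M$ is a full $A$-module.
\end{definition}

\begin{example}[class A]\label{ex:classA}
Let $A$ be complex and trivially graded.
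Then $J=i(2e-1)$ for an idempotent $e$, and $[J,J']$ is the difference of the two idempotents in $K_0(A)$.
Fullness says that each irreducible representation sees both a valence band and a conduction band.
\end{example}

For a graded ideal $I\subseteq A$ put $I_R=I\oplus Ij$, and let $\Pol(J;I)\subseteq\Pol_A(M)$ consist of the polarizations congruent to $J$ modulo $I$.
Thus $\Pol(J;A)=\Pol_A(M)$.
For a module $P$ over an algebra $B$ with ideal $I$, write $GL_B(P;I)$ for the group of automorphisms congruent to $1$ modulo $I$.
If $J'$ is close to $J$, then $\frac12(1-J'J)$ is an $A$-linear automorphism conjugating $J$ to $J'$.
Hence the conjugation orbits are open, and
\begin{equation}\label{eq:fib}
GL_R(M_J;I_R)\to GL_A(M;I)\to\Pol(J;I)
\end{equation}
is a principal bundle over the orbit of $J$.

The free module $R^n$ has the tautological polarization $j$.
Let $\Pol^\infty(J;I)$ be the colimit of the spaces $\Pol(J\oplus j;I)\subseteq\Pol_A(M\oplus R^n)$.
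The following is the usual homotopical form of the stable classification, compare \cite{Kar,vD}.

\begin{lemma}\label{lem:stable}
For $k\ge0$ we have $\pi_k(\Pol^\infty(J;I),J)\cong K_{k+2}(I^{op})$.
\end{lemma}

\begin{proof}
Since $M_J\oplus R^\infty\cong R^\infty$, we may take $M=0$, and then the space depends only on $I$.
If $I$ is unital, its set of components is $\SPT^I$.
Indeed, adding an elementary triple brings any triple to the form $(R^n,j,J')$, and two such triples are equivalent exactly when the two operators $J'$ are stably homotopic.

In general the space is the fibre of the map from the space for $I_+$ to the space for $\R$.
A path between two points of this fibre can be conjugated into the fibre by scalar matrices, because the stabilizer $GL_n(\C)$ of $j$ is connected.
So the set of components is again $\SPT^I$, which is $K_2(I^{op})$ by \cite[Theorem 1.1]{St}.
For $k>0$, apply this to $C_0(\R^k)\otimes I$ and use the suspension isomorphism.
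\end{proof}

For $J'\in\Pol(J;I)$ we write $[J,J']\in K_2(I^{op})$ for its stable component.

\subsection{The stable range}

Let $B$ be unital, $I\subseteq B$ an ideal and $P$ a full $B$-module.
If $\mathfrak p$ is a primitive ideal of finite codimension, then $\End(P/P\mathfrak p)\cong M_n(\K)$ with $\K\in\{\R,\C,\mathbb H\}$.
Here $n\ge1$ is the multiplicity in $P$ of the corresponding irreducible representation.
Let $Z_{n,\K}\subseteq\Prim(B)$ be the set of such $\mathfrak p\not\supseteq I$ with given $n$ and $\K$.
It is a second countable locally compact Hausdorff space.
For a space group, these sets describe the strata of the Brillouin zone together with their symmetry labels.

\begin{definition}\label{def:range}
Using covering dimension, put
\[
s_B(P;I):=\inf_{Z_{n,\K}\neq\emptyset}\big((n+1)\dim_\R\K-2-\dim Z_{n,\K}\big),
\]
with $\inf\emptyset=\infty$.
The \emph{stable range} of a full polarization is
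\[
c(J;I):=\min\{s_A(M;I),\ s_R(M_J;I_R)+1\},\qquad c(J):=c(J;A).
\]
\end{definition}

\subsection{The unstable classification}

We use two results proved later.
Theorem~\ref{th:stability} and Corollary~\ref{cor:GL} say that a stable isomorphism of full modules can be deformed to an unstabilized one when $s_B\ge0$.
Theorem~\ref{th:existence} realizes classes in $K_0$ by full modules.

\begin{theorem}\label{th:main}
Let $A$ be unital of finite nuclear dimension, $I\subseteq A$ a graded ideal, and $J\in\Pol_A(M)$ full with $c:=c(J;I)\ge1$.
\begin{enumerate}
\item A full $J'\in\Pol(J;I)$ lies in the path component of $J$ if and only if $[J,J']=0$ in $K_2(I^{op})$.
\item The map $\pi_k(\Pol(J;I),J)\to K_{k+2}(I^{op})$ is bijective for $1\le k<c$ and surjective for $k=c$.
\item Let $I=A$. A class $x\in K_2(A^{op})$ equals $[J,J']$ for a full $J'\in\Pol_A(M)$ if and only if $[M_J]+\partial x$ is the class of a full $R$-module.
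\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:GL}, adding $R^n$ induces a $c$-connected map on $GL_A(M;I)$ and a $(c-1)$-connected map on $GL_R(M_J;I_R)$.
Part 2 follows from the five lemma for \eqref{eq:fib} and Lemma~\ref{lem:stable}.

For part 1, suppose $[J,J']=0$.
Lift a path from $J'\oplus j$ to $J\oplus j$ through \eqref{eq:fib}.
This gives an element $g$ of the identity component of $GL_A(M\oplus R^n;I)$ which is an $R$-linear isomorphism $M_{J'}\oplus R^n\to M_J\oplus R^n$.
By Theorem~\ref{th:stability} for $R$, we can deform $g$ to some $f\oplus1$ through such isomorphisms.
Then $fJ'f^{-1}=J$.
Since $s_A(M;I)\ge1$, the element $f$ lies in the identity component of $GL_A(M;I)$, so $J'$ is homotopic to $J$.
The converse is clear.

For part 3, write $x=[J\oplus j,\tilde J]$ with $\tilde J\in\Pol_A(M\oplus R^n)$.
Suppose $[M_J]+\partial x$ is the class of a full $R$-module $P'$, whose polarization we call $J_0$.
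After increasing $n$, there is an $A$-linear isomorphism $g\colon P'\oplus R^n\to M\oplus R^n$ carrying $J_0\oplus j$ to $\tilde J$.
By Theorem~\ref{th:stability} for $A$, it is homotopic to some $f\oplus1$.
Then $J'=fJ_0f^{-1}$ is full and $[J,J']=x$.
Again the converse is clear.
\end{proof}

\begin{theorem}\label{th:complete}
Suppose $A$ is unital without finite-dimensional representations, and that $A$ and $R$ have finite nuclear dimension.
Let $J\in\Pol_A(M)$ be full.
Then $J'\mapsto[J,J']$ is a bijection from the set of path components of full polarizations on $M$ onto
\[
\{x\in K_2(A^{op}) : \tau([M_J]+\partial x)>0\text{ for all tracial states $\tau$ of }R\}.
\]
Each such component has $\pi_k\cong K_{k+2}(A^{op})$ for all $k\ge1$.
\end{theorem}

\begin{proof}
The algebra $R$ has no finite-dimensional representations either, so $c=\infty$ for every full polarization.
Full modules have strictly positive traces.
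Now combine Theorem~\ref{th:main} with Theorem~\ref{th:existence} for $R$.
\end{proof}

The relative form of Theorem~\ref{th:main} also describes what happens outside the stable range.
Let $I_\ell\subseteq A$ be the intersection of the kernels of all representations of dimension at most $\ell$.
It is a graded ideal, and $A/I_\ell$ is subhomogeneous.

\begin{lemma}
If $A$ has nuclear dimension $d<\infty$ and $J$ is full, then $c(J;I_\ell)\to\infty$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The irreducible representations of $I_\ell$ and $(I_\ell)_R$ have dimension greater than $\ell$, so by fullness their multiplicities tend to infinity.
It remains to show that $\dim Z_{n,\K}\le d$.
The space $\Prim_k(A_\C)$ of $k$-dimensional irreducible representations is the spectrum of a homogeneous subquotient, so it has dimension at most $d$~\cite{WZ}.
An irreducible representation of $R_\C\cong A_\C\rtimes\Z_2$ either restricts irreducibly to $A_\C$ or is induced.
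This splits $\Prim_k(R_\C)$ into an open and a closed part, locally homeomorphic to subspaces of $\Prim_k(A_\C)$ and $\Prim_{k/2}(A_\C)$.
Each $Z_{n,\K}$ is therefore a finite union of locally closed sets of dimension at most $d$, and the sum theorem applies.
\end{proof}

A path from $J'$ to $J$ over $A/I_\ell$ lifts, by \eqref{eq:fib}, to a path from $J'$ to some $J''\in\Pol(J;I_\ell)$.
We call $[J,J'']\in K_2(I_\ell^{op})$ its obstruction class.

\begin{conclusion}\label{con:band}
Let $A$ be unital of finite nuclear dimension, let $J$ be any full polarization, and choose $\ell$ with $c(J;I_\ell)\ge1$.
A full polarization is homotopic to $J$ if and only if it is joined to $J$ over the subhomogeneous quotient $A/I_\ell$ by a path with vanishing obstruction class.
\end{conclusion}

\section{Paving in finite nuclear dimension}
\label{sec:paving}

A complex $C^*$-algebra $C$ has nuclear dimension at most $d$ if its identity is a point-norm limit of compositions
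\[
C\xrightarrow{\ \psi\ }F=F_0\oplus\dots\oplus F_d\xrightarrow{\ \varphi\ }C.
\]
Here $F$ is finite-dimensional, $\psi$ is completely positive and contractive, and each restriction $\varphi_i=\varphi|_{F_i}$ is completely positive, contractive and of order zero.
The bound passes to quotients, hereditary subalgebras, matrix algebras and unitizations, and $C(X)\otimes C$ has nuclear dimension less than $(\dim X+1)(d+1)$ for compact metrizable $X$ \cite[Section 2]{WZ}.

In this section $D$ is a real $C^*$-algebra of nuclear dimension at most $d$, and $m:=2d+2$.

\subsection{Comparison and thin elements}

\begin{lemma}\label{lem:comp}
Let $a$ and $r$ be positive matrices over $D$, and assume one of the following:
\begin{enumerate}
\item $(k+1)[a]\le k[r]$ for some $k$;
\item $D$ is unital, $r$ generates $D$ as an ideal, and $2d_\tau(a)\le d_\tau(r)$ for all tracial states $\tau$, where $d_\tau(a)=\lim\tau(a^{1/n})$.
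\end{enumerate}
Then for each $t>0$ there are matrices $x_1,\dots,x_m$ over $D$ with $a_{[t]}=\sum x_i^*x_i$ and $x_ix_i^*\in\Her(r)$.
\end{lemma}

\begin{proof}
Robert proved that the first condition implies $[a]\le(d+1)[r]$, and that the same holds if $2d_\tau(a)\le d_\tau(r)$ for all lower semicontinuous $2$-quasitraces \cite[Theorem 1 and Lemma 1]{Ro}.
The second condition gives this inequality, since bounded quasitraces are traces~\cite{Ha} and unbounded ones have $d_\tau(r)=\infty$.
So $a_{[t]}=\sum_{i=0}^dz_i^*z_i$ for matrices $z_i$ over $D_\C$ with $z_iz_i^*\in\Her(r)_\C$.
Take the real and imaginary parts of the $z_i$.
\end{proof}

A rank one projection $g$ satisfies $\|\sum u_l^*gu_l\|\le\|\sum u_lu_l^*\|$.
The next lemma produces elements which are thin in the same sense, but are visible on a prescribed part of the spectrum.

\begin{lemma}\label{lem:thin}
Let $h\in D$ be positive and $0<t<t'$.
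Given finitely many finite families $(u_l)$ in $D_\C$, there is a positive $g\in\Her(h_{[t]})$ such that $\|\pi(g)\|>1$ whenever $\|\pi(h)\|\ge t'$, and such that each family satisfies
\[
\Big\|\sum_lu_l^*gu_l\Big\|\le2m^3\Big\|\sum_lu_lu_l^*\Big\|.
\]
\end{lemma}

\begin{proof}
Assume that $\sum u_lu_l^*\le1$ and that the set of families is closed under conjugation.
Choose positive contractions $a,a'$ which are functions of $h$ vanishing on $[0,t]$, with $a'a=a$ and with $a$ equal to $1$ on $[t',\infty)$.
Put $v_l=a'u_l$.

Take a sequence of approximations $(F,\psi,\varphi)$ of the unitization of $D_\C$.
Cutting down $F$, we may assume that $k=\psi(1)$ is invertible.
Put $\hat\psi=k^{-1/2}\psi(\cdot)k^{-1/2}$ and $\hat\varphi=\varphi(k^{1/2}\cdot k^{1/2})$.
For fixed $b$, uniformly in contractions $f\in F$,
\begin{equation}\label{eq:mult}
\hat\varphi(f\hat\psi(b))=\hat\varphi(f)b+o(1).
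\end{equation}
Indeed, write $\hat\varphi=V^*\sigma(\cdot)V$ by Stinespring's theorem.
The difference is $V^*\sigma(f)Y$ with $Y=\sigma(\hat\psi(b))V-Vb$, and the Schwarz inequality for $\hat\psi$ gives
\[
Y^*Y\le\varphi\psi(b^*b)-\varphi\psi(b^*)b-b^*\varphi\psi(b)+b^*\varphi\psi(1)b\to0 .
\]

In each simple summand of $F_i$, choose an eigenvector $\eta$ for the largest eigenvalue of $\psi(a)$, with $\|\eta\|^2$ equal to that eigenvalue.
Put $\xi=k^{-1/2}\eta$, so that $\xi\xi^*\le\hat\psi(a)\le1$.
Let $f_i\in F_i$ be the direct sum of the operators $\xi\xi^*$, and let
\[
g_i:=\hat\varphi(f_i)=\varphi_i\big(\textstyle\bigoplus\eta\eta^*\big).
\]
Then $g_i\le a+o(1)$, so $a'g_i=g_i+o(1)$.
An order zero map on a matrix algebra is a multiple of an isometry, and different summands of $F_i$ have orthogonal images.
Hence $\|\pi(g_i)\|=\|\pi\varphi_i\psi_i(a)\|$, where $\psi_i$ is the $F_i$-component of $\psi$.
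Therefore, uniformly in those $\pi$ with $\|\pi(h)\|\ge t'$,
\begin{equation}\label{eq:cover}
\max_i\|\pi(a'g_i)\|\ge\tfrac1{d+1}-o(1).
\end{equation}

By \eqref{eq:mult} and the order zero identity $\varphi_i(z)\varphi_i(z')=\varphi_i(1)\varphi_i(zz')$,
\[
g_ibg_i=\varphi_i(1)\,\varphi_i\big(\textstyle\bigoplus(\xi^*\hat\psi(b)k\xi)\,\eta\eta^*\big)+o(1).
\]
Let $W$ be a Stinespring isometry for $\hat\psi$.
The scalar matrix $[\xi^*\hat\psi(v_lv_{l'}^*)k\xi]_{l,l'}$ has entries $\langle v_l^*W\xi,v_{l'}^*Wk\xi\rangle$.
Since $\sum v_lv_l^*\le1$, its Hilbert--Schmidt norm is at most $1$.
It follows that
\begin{equation}\label{eq:thin}
\Big\|\sum_lv_l^*g_i^2v_l\Big\|=\big\|[g_iv_lv_{l'}^*g_i]_{l,l'}\big\|\le1+o(1).
\end{equation}
By \eqref{eq:cover} and \eqref{eq:thin}, the real element $g=m^2a'\sum_i(g_i^2+\ol{g_i}^{\,2})a'$ works far enough along the sequence.
\end{proof}

The next lemma turns one almost null vector in each representation into a large almost null submodule.

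\begin{lemma}\label{lem:kernel}
Let $h\in D$ and $b\in M_L(D)$ be positive, $0<t<t'$ and $\delta>0$.
Suppose that $[b]\le(L-2)[h_{[t]}]$.
Suppose also that whenever $\|\pi(h)\|\ge t$, the closed range of $\pi(h)\otimes1_L$ contains a unit vector $\zeta$ with $\langle\pi(b)\zeta,\zeta\rangle<\delta$.
Then there are columns $x_1,\dots,x_m\in(\ol{hD})^L$ with
\[
\sum_ix_i^*x_i=h_{[t']},\qquad x_i^*bx_i\le\delta\,x_i^*x_i .
\]
\end{lemma}

\begin{proof}
Put $a=h\otimes1_L$, $r_0=(a(\delta-b)a)_+$ and $r=ar_0a$.
Then $[r]=[r_0]$, because $r_0\in\Her(a)$.
From $\delta a^2\le r_0+aba$ we get $L[h]\le[r]+[b]$.
With $y=[h_{[t]}]$ this gives $Ly\le[r]+(L-2)y$, and by induction
\[
(L-2+2k)\,y\le k[r]+(L-2)y\qquad(k\ge1).
\]
By hypothesis $\pi(r)\neq0$ whenever $\|\pi(h)\|\ge t$.
So $h$ has norm less than $t$ modulo the ideal generated by $r$, and $y\le n[r]$ for some $n$.
Thus $2ky\le(k+(L-2)n)[r]$ for all $k$, and Lemma~\ref{lem:comp} applies to $h_{[t]}$ and $r$.
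It gives columns $x_i$ with $x_ix_i^*\in\Her(r)$.
The last inequality holds because $r(\delta-b)r=ar_0^3a\ge0$.
\end{proof}

\subsection{The paving theorem}

Now let $D$ be graded, and put $\hat D=D\oplus Dj$ as before.
We make no assumption on the nuclear dimension of $\hat D$.
Let $\beta$ be the automorphism $u'+u''j\mapsto u'-u''j$.
The expectation $\E=\frac12(\mathrm{id}+\beta)$ onto $D$ satisfies $z\le2\E(z)$ for $z\ge0$.

\begin{proposition}\label{prop:paving}
Let $N=N(d):=65m^8$.
Let $h\in D$ be positive and even, $T\in M_N(\hat D)$ a contraction, and $\epsilon>0$.
There are columns $x,y\in(\ol{hD})^N$ with $x^*x=y^*y=h_{[\epsilon]}$ such that
\[
|\langle Tx\zeta,y\zeta\rangle|\le\tfrac12\|x\zeta\|\,\|y\zeta\|
\]
for every vector $\zeta$ in every representation of $\hat D$.
\end{proposition}

\begin{proof}
Put $t=\epsilon/3$, $L=65m^7$ and $\delta=1/(16m^3)$.
Divide $T$ into blocks $T_{ki}\in M_L(\hat D)$ with $1\le k,i\le m$.

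\emph{Reserving room for $y$.}
Write $(T_{ki})_{1l}=u'_{kil}+u''_{kil}j$.
Applying $\E$ to the first diagonal entry of each diagonal block of $TT^*$ gives $\sum u'u'^*+\sum u''u''^*\le m$.
Let $g$ be given by Lemma~\ref{lem:thin} for these two families and the levels $t<2t$.
Put $G=g\otimes e_{11}\in M_L(D)$ and
\[
b=\E\Big(\sum_{k,i}T_{ki}^*GT_{ki}\Big).
\]
Then $\sum_lb_{ll}=\sum u'^*gu'+\alpha(\sum u''^*gu'')$ has norm at most $4m^4<L\delta$.
Thus for each unit vector $\zeta$ in a representation of $D$, some $\zeta\otimes e_l$ gives $b$ an expectation value less than $\delta$.
Moreover, $b$ is a sum of $2m^2$ terms $z^*z$, where $z$ is a row over $\ol{h_{[t]}D}$.
So $[b]\le2m^2[h_{[t]}]$.

\emph{Choosing $x$.}
Lemma~\ref{lem:kernel} gives a column $x^0\in(\ol{hD})^N$ with $x^{0*}x^0=h_{[2t]}$, whose $m$ blocks satisfy $\|G^{1/2}T_{ki}x^0_i\zeta\|^2\le2\delta\|x^0_i\zeta\|^2$.
Put
\[
v=x^0\max(h-2t,t)^{-1/2},\qquad x=v\,h_{[3t]}^{1/2}.
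\]
Then $\|v\|\le1$ and $x^*x=h_{[3t]}$.
By the Cauchy--Schwarz inequality, the blocks of $Tv$ satisfy $\|G^{1/2}(Tv)_k\|^2\le2m\delta$.

\emph{Choosing $y$.}
Put $b'=\E(\sum_k(Tv)_k(Tv)_k^*)$ and $\delta'=2m^2\delta$.
Then $[b']\le2m[h_{[2t]}]$ and $\|G^{1/2}b'G^{1/2}\|\le\delta'$.
If $\|\pi(h)\|\ge2t$, then $\|\pi(G)\|>1$, so the range of $\pi(G)^{1/2}$ contains a unit vector on which $b'$ has expectation value less than $\delta'$.
Lemma~\ref{lem:kernel} now gives $y$ with $y^*y=h_{[3t]}$ and $\|(Tv)_k^*y_k\zeta\|^2\le2\delta'\|y_k\zeta\|^2$.
Hence
\[
\|v^*T^*y\zeta\|^2\le2m\delta'\|y\zeta\|^2=\tfrac14\|y\zeta\|^2 .
\]
This proves the claim, because $\|h_{[3t]}^{1/2}\zeta\|=\|x\zeta\|$.
\end{proof}

\section{Removing the extra bands}
\label{sec:stability}

Let $A$ be unital of nuclear dimension at most $d$, and let $B$ be either $R$ or $A$.
For $B=R$ we use the automorphism $\beta$ from above.
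The $\beta$-invariant ideals are those of the form $I_R$ with $I\subseteq A$ graded.
For $B=A$ we forget the grading: all elements count as even, $\beta=\mathrm{id}$, and terms containing $j$ are omitted.

An isomorphism $g\colon P'\oplus Q\to P\oplus Q$ is \emph{standard} if it has the form $f\oplus1_Q$.
For an ideal $I\subseteq B$, an \emph{$I$-homotopy} is a path of isomorphisms which is constant modulo $I$.

\begin{theorem}\label{th:stability}
Let $I\subseteq B$ be a $\beta$-invariant ideal, and let $P,P',Q$ be finitely generated projective.
Suppose that $P$ and $P'$ are full and that $s_B(P;I)\ge0$.
Then every isomorphism $g\colon P'\oplus Q\to P\oplus Q$ which is standard modulo $I$ is $I$-homotopic to a standard one.
\end{theorem}

\begin{corollary}\label{cor:GL}
In this situation, $GL_B(P;I)\to GL_B(P\oplus Q;I)$ is $s_B(P;I)$-connected.
\end{corollary}

\begin{proof}
Let $X$ be the closed $k$-disk, with interior $X^\circ$.
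A map from $(X,\partial X)$ to this pair of groups is an automorphism over $C(X,B)$ which is standard modulo $C_0(X^\circ,I)$.
The strata of this ideal are $X^\circ\times Z_{n,\K}$, so the theorem applies when $k\le s_B(P;I)$.
\end{proof}

The proof of the theorem also uses Hilbert modules which are not projective.
Operators between them are adjointable, and congruence modulo $I$ refers to the closed span of the rank one operators $\theta_{\xi b,\eta}$ with $b\in I$.
We use three elementary facts about an isomorphism $g$ which is standard modulo $I$.
\begin{enumerate}
\item[(E1)] If the $(Q,Q)$-entry of $g$ is at distance less than $1$ from $1_Q$, then $g$ is $I$-homotopic to a standard isomorphism. Clear the off-diagonal entries by row and column operations, and then move that entry linearly to $1_Q$.
\item[(E2)] The same holds if $g|_Q$ is joined to the inclusion of $Q$ by a path $w_t$ of left invertible maps which is constant modulo $I$. For $t$ near $s$, the invertible operator $1+(w_t-w_s)(w_s^*w_s)^{-1}w_s^*$ carries $w_s$ to $w_t$, which reduces this to (E1).
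\item[(E3)] For projective modules and an ideal $K\subseteq I$, an $(I/K)$-homotopy starting at the reduction of $g$ lifts to an $I$-homotopy starting at $g$. This is path lifting for invertibles.
\end{enumerate}

\subsection{Removing a small summand}

\begin{lemma}\label{lem:step}
Let $h\in I\cap A$ be positive and even, and put $H=\ol{hB}$.
Suppose that $H^{N(d)}$ embeds in the Hilbert modules $E$ and $E'$.
Then every isomorphism $g\colon E'\oplus H\to E\oplus H$ which is standard modulo $I$ is $I$-homotopic to a standard one.
\end{lemma}

\begin{proof}
Let $\xi\colon H\to E\oplus H$ be the inclusion, $w=g|_H$, and $\Delta=w-\xi$, which is compact.
The orthogonal complement of $w(H)$ is $(g^*)^{-1}E'\cong E'$.
So there are embeddings $X,Y\colon H^N\to E\oplus H$ with ranges orthogonal to those of $\xi$ and $w$, respectively.

The compact operators on $H$ form the algebra $\ol{hBh}=D\oplus Dj$ with $D=\ol{hAh}$.
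Summing $\Delta^*\Delta$ over the group generated by $\beta$ and $\operatorname{Ad}j$ gives an even $h'\in D$ with $h'\ge\Delta^*\Delta$.
Fix $\epsilon>0$ and a positive contraction $e\in D$ with $eh'_{[\epsilon]}=h'_{[\epsilon]}$.
Apply Proposition~\ref{prop:paving} to $h'_{[\epsilon]}$ and $T=(Ye)^*(Xe)$, and compose the resulting columns with $X$ and $Y$.
We obtain compact operators $x,y\colon H\to E\oplus H$ with
\[
\xi^*x=0=w^*y,\qquad x^*x=y^*y\ge\Delta^*\Delta-2\epsilon,\qquad|\langle x\zeta,y\zeta\rangle|\le\tfrac12\|x\zeta\|^2 .
\]
Here $\zeta$ is any vector in the Hilbert space obtained from $H$ and a faithful representation of $B$.

Consider $W=\xi+\theta\Delta+\lambda y+\mu x$, where $(\theta,\lambda,\mu)$ follows the polygonal path
\[
(1,0,0)\to(1,\Lambda,0)\to(0,\Lambda,0)\to(0,0,\Lambda)\to(0,0,0).
\]
This joins $w$ to $\xi$, so by (E2) it suffices to show that $W$ is bounded below.
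On the first and last segments this follows from orthogonality.

On the other two segments $\lambda+\mu=\Lambda$.
Put $C=\max(1,\|w\|)$, so that $\|\xi+\theta\Delta\|\le C$.
For a unit vector $\zeta$ put $\rho=\|x\zeta\|=\|y\zeta\|$.
Then
\[
\|(\lambda y+\mu x)\zeta\|^2\ge(\lambda^2-\lambda\mu+\mu^2)\rho^2\ge\Lambda^2\rho^2/4 .
\]
If $\Lambda\rho\ge4C$, this gives $\|W\zeta\|\ge C$.
Otherwise $\|\Delta\zeta\|^2\le16C^2/\Lambda^2+2\epsilon$, and we choose $\epsilon$ and $\Lambda$ so that this is at most $(10C)^{-2}$.
Then
\[
|\langle W\zeta,\xi\zeta\rangle|=|1+\theta\langle\Delta\zeta,\xi\zeta\rangle-\lambda\langle y\zeta,\Delta\zeta\rangle|\ge1-5C\|\Delta\zeta\|\ge\tfrac12 .\qedhere
\]
\end{proof}

Call an ideal $I$ \emph{good} if the conclusion of Theorem~\ref{th:stability} holds for it, with the given modules $P,P',Q$.

\begin{lemma}\label{lem:large}
Let $I$ be generated by a positive even $h\in A$, and put $H=\ol{hB}$.
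If $H^{N(2d+1)}$ embeds in $P$ and in $P'$, then $I$ is good.
\end{lemma}

\begin{proof}
Let $g_{QQ}$ be the $(Q,Q)$-entry of $g$.
Since $h$ generates $I$, there are an integer $k$ and operators $v\colon Q\to H^k$ and $u\colon H^k\to Q$ with $\|g_{QQ}+uv-1\|<1$.
The isomorphism $g\oplus1_{H^k}$ is $I$-homotopic to $(1+u)(g\oplus1_{H^k})(1+v)$, whose $(Q,Q)$-entry is $g_{QQ}+uv$.
By (E1) and $k$ applications of Lemma~\ref{lem:step}, there is an $I$-homotopy from $g\oplus1_{H^k}$ to some $f\oplus1_Q\oplus1_{H^k}$.

We now remove $H^k$ from this homotopy.
It defines an isomorphism
\[
C([0,1],P'\oplus Q)\oplus C_0((0,1),H)^k\to C([0,1],P\oplus Q)\oplus C_0((0,1),H)^k
\]
over $C([0,1],B)$, which is standard modulo $C_0((0,1),I)$ with respect to the second summand.
The algebra $C([0,1],A)$ has nuclear dimension at most $2d+1$.
So $k$ more applications of Lemma~\ref{lem:step} give an $I$-homotopy from $g$ to $f\oplus1_Q$.
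\end{proof}

\subsection{Induction over ideals}

Lemma~\ref{lem:large} needs many orthogonal copies of one module.
We only find these over a small ideal, by a graded version of Glimm's halving lemma.

\begin{lemma}\label{lem:glimm}
Let $I$ be $\beta$-invariant, and suppose that there is no finite bound on the dimensions of its irreducible representations.
For every $N$ there is a nonzero positive even $h\in I\cap A$ such that $(\ol{hB})^N$ embeds in $P$ and in $P'$.
\end{lemma}

\begin{proof}
The four modules $P,P',\beta P,\beta P'$ are full.
So there is a primitive ideal $\mathfrak p\not\supseteq I$ modulo which each of their endomorphism algebras is infinite-dimensional or a matrix algebra of size at least $4N$.
Each then contains a self-adjoint element with at least $4N$ spectral values.
By lifting and functional calculus, each module contains $4N$ orthogonal vectors $v_\nu$ with $a_\nu=\langle v_\nu,v_\nu\rangle\notin\mathfrak p$.

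As $\mathfrak p$ is prime, some product $z=b_0a_1b_1a_2b_2\cdots a_{16N}$ with $b_0\in I$ and $b_\nu\in B$ is nonzero.
Since $\ol{cB}\cong\ol{c^*B}$ for all $c\in B$, the module generated by a product embeds in the module generated by any one of its factors.
So $F=\ol{zB}$ embeds in every $\ol{a_\nu B}\cong\ol{v_\nu B}$.
Thus both $F^{4N}$ and $(\beta F)^{4N}$ embed in $P$ and in $P'$.

If $zB\beta(z)=0$, these two submodules are automatically orthogonal.
Otherwise replace $z$ by a nonzero element $zb\beta(z)$, so that the new $F$ and the new $\beta F$ both embed in the old $F$.
In either case $(F\oplus\beta F)^{2N}$ embeds in $P$ and $P'$.
Let $h$ be the sum of $zz^*$ over the group generated by $\beta$ and $\operatorname{Ad}j$.
It is an even element of $A$, and $\ol{hB}$ embeds in $(F\oplus\beta F)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
\emph{Step 1: a reduction.}
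Let $\mathcal I$ be the family of all ideals contained in $I$, or of all invariant ones.
Suppose that for each $K\in\mathcal I$ with $K\neq I$ there is a strictly larger $K'\in\mathcal I$ such that $K'/K$ is good in $B/K$.
We claim that $I$ is good.

Fix $g$, and let $\mathcal S$ consist of those $K\in\mathcal I$ for which $g$ is $I$-homotopic to an isomorphism that is standard modulo $K$.
Then $I\in\mathcal S$.
If the closed union of a chain lies in $\mathcal S$, then the hypothesis of (E1) holds modulo some member of the chain, and this member lies in $\mathcal S$ by (E3).
So if $0\notin\mathcal S$, Zorn's lemma gives a maximal $K\in\mathcal I\setminus\mathcal S$.
But then $K'\in\mathcal S$, and the goodness of $K'/K$ together with (E3) gives $K\in\mathcal S$, a contradiction.

\emph{Step 2: the irreducible representations of $I$ have bounded dimension.}
We apply Step 1 with all ideals.
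The condition $s_B\ge0$ passes to quotients, so it suffices to find a nonzero good ideal in a nonzero $I$.

The representations of maximal dimension of $I_\C$ form the spectrum of a homogeneous ideal, which is a locally trivial matrix bundle with a conjugation.
If the conjugation moves some point, take a small neighbourhood of that point together with its disjoint conjugate.
Otherwise the real elements form a locally trivial bundle of real or quaternionic matrix algebras.
In both cases $I$ has a nonzero ideal $C_0(U,M_\ell(\K))$.
Shrinking $U$, we may assume that $P$ and $Q$ are trivial over $U$ with fibres $\K^n$ and $\K^q$, so that $U\subseteq Z_{n,\K}$.

If $g$ is standard modulo this ideal, then $g|_Q$ is a based map from the one-point compactification of $U$ to the space of injections $\K^q\to\K^{n+q}$.
This space is a manifold whose homotopy groups vanish up to degree $(n+1)\dim_\R\K-2\ge\dim U$.
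So the map is based null-homotopic by the Kuratowski--Dugundji extension theorem, and (E2) applies.

\emph{Step 3: the general case.}
We apply Step 1 with invariant ideals.
The hypotheses pass to the corresponding quotients, so it suffices to find a nonzero good invariant ideal in a nonzero $I$.
If the irreducible representations of $I$ have bounded dimension, then $I$ itself is good by Step 2.
Otherwise use Lemmas~\ref{lem:glimm} and~\ref{lem:large}.
\end{proof}

\section{Which phases occur}
\label{sec:existence}

In this section $B$ is any unital real $C^*$-algebra of nuclear dimension at most $d$ without finite-dimensional representations.
Let $\mathcal T$ be its compact, possibly empty, space of tracial states, and put $m=2d+2$.

\begin{theorem}\label{th:existence}
Every $\kappa\in K_0(B)$ with $\tau(\kappa)>0$ for all $\tau\in\mathcal T$ is the class of a full module.
\end{theorem}

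The corresponding complex statement would only realize $2\kappa$, so we have to divide modules inside the real algebra.
An element $z\in\Her(r)$ with $z^2=0$ gives an embedding of two copies of $\ol{|z|B}$ in $\ol{rB}$.
We first construct such elements which are \emph{full}, meaning that they generate $B$ as an ideal, and then ones which have large trace.

\subsection{Halving full elements}

\begin{lemma}\label{lem:thin2}
Let $a,b\in B$ be positive with $\|b\|\le1$, let $t>0$, and let $K$ be an ideal modulo which $b$ is full.
There is a positive $g\in\Her(a_{[t/2]})$ such that $\|\pi(g)\|>1$ whenever $\|\pi(a)\|\ge t$, and $\pi(b)\not\le2\pi(g)$ whenever $\pi(K)=0$.
\end{lemma}

\begin{proof}
Choose $s>0$ such that $b_{[s]}$ is full modulo $K$, and an integer $L\ge4m^3/s$.
If $\pi(K)=0$, then $\pi(b_{[s]})$ has infinite rank, so there are orthonormal vectors $\zeta_1,\dots,\zeta_L$ with $\langle\pi(b)\zeta_l,\zeta_l\rangle>s$.
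Kadison's transitivity theorem for $M_L(B_\C)$ gives a row contraction $(u_l)$ with $\pi(u_l)\zeta_1=\zeta_l$.
Then $\|\pi(\sum u_l^*bu_l)\|>4m^3$.
This condition on $\pi$ is open, so by compactness finitely many rows serve for all $\pi$ vanishing on $K$.
Apply Lemma~\ref{lem:thin} to these rows.
\end{proof}

\begin{lemma}\label{lem:fullhalf}
If $a,b\in B$ are positive and full, then $\ol{bBa}$ contains a full element.
If $r\in B$ is positive and full, then $\Her(r)$ contains a full element of square zero.
\end{lemma}

\begin{proof}
Finitely many contractions $z_1,\dots,z_k\in\ol{bBa}$ generate $B$ as an ideal.
If $k\ge2$, we shorten the list as follows.
Choose $t>0$ such that $|z_1|_{[t]},z_2,\dots,z_k$ still generate $B$, and let $K$ be generated by $|z_1|_{[t]},z_3,\dots,z_k$.
Apply Lemma~\ref{lem:thin2} to $|z_1|$ and $z_2^*z_2$, and put
\[
z=z_1g_{[1/2]}+\tfrac t4z_2\in\ol{bBa}.
\]
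If $\|\pi(z_1)\|\ge t$, then $\|\pi(z_1g_{[1/2]})\|>t/4$, so $\pi(z)\neq0$.
If $\pi(K)=0$, then again $\pi(z)\ne0$.
Otherwise $\pi(z_2)$ would vanish on the kernel of $\pi(g_{[1/2]})$, giving $\pi(z_2^*z_2)\le2\pi(g)$.
Thus $z,z_3,\dots,z_k$ generate $B$.

For the second claim, assume $\|r\|\le1$ and choose $t$ with $r_{[t]}$ full.
Apply Lemma~\ref{lem:thin2} with $a=b=r$ and $K=0$.
The elements $g_{[1/2]}$ and $r'=(\frac12-g)_+r(\frac12-g)_+$ of $\Her(r)$ are orthogonal, and the first is full.
So is the second, since $\pi(r')=0$ would give $\pi(r)\le2\pi(g)$.
Apply the first claim to these two elements.
\end{proof}

\subsection{Halving in trace}

For $z\in B_\C$ put $\hat z(\tau)=d_\tau(z^*z)$.
This rank function is subadditive in $z$ and jointly lower semicontinuous in $(z,\tau)$.
So a strict lower bound for $\hat z$ on a compact subset of $\mathcal T$ survives small perturbations of $z$.
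For positive $a\in\Her(r)$ and $t>0$, the element $r'=(t-a)_+r(t-a)_+\in\Her(r)$ satisfies
\begin{equation}\label{eq:complement}
r'a_{[t]}=0,\qquad\hat r'\ge\hat r-\hat a .
\end{equation}
The inequality follows from $tr^{1/2}=r^{1/2}(t-a)_++r^{1/2}\min(a,t)$.

\begin{lemma}\label{lem:shrink}
There are full positive elements $e\in B$ with $\hat e$ uniformly as small as desired.
Moreover, for each $\theta\in(0,1)$ there is $\gamma(\theta)\in(0,\theta/4)$ with the following property.
If $a\in B$ is positive and $\hat a>\theta$ on a compact set $S\subseteq\mathcal T$, then some positive $G\in\Her(a)$ has $\hat G\le\theta/4$ on $\mathcal T$ and $\hat G>\gamma(\theta)$ on $S$.
\end{lemma}

\begin{proof}
Fix $n$.
Since $B_\C$ has no irreducible representations of dimension less than $n$, the approximations $(F,\psi,\varphi)$ can be chosen so that every simple summand $M_\ell(\C)$ of $F$ has $\ell\ge n$ \cite[Proposition 3.4]{WZ}.
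If $p\in F$ is a projection of rank one in every summand, then $e=\varphi(p)+\ol{\varphi(p)}$ is full and $\hat e\le m/n$.

For the second claim take $n=\lceil8m/\theta\rceil$.
Replacing $a$ by a root of a multiple, assume that $a$ is a contraction with $\tau(a)>\theta$ on $S$.
In each summand of $F$, keep the $\lceil\ell/n\rceil$ largest eigenvalues of $\psi(a)$ and set the others to zero.
Let $G_0$ be the image of the result under $\varphi$.
Since each $\tau\circ\varphi_i$ is a trace,
\[
G_0\le a+o(1),\qquad\hat G_0\le m/n,\qquad\tau(G_0)\ge\tau(a)/n-o(1).
\]
The element $G_1=a^{1/2}G_0a^{1/2}$ has norm at most $1+o(1)$, and $\tau(G_1)\ge\tau(G_0^2)-o(1)\ge\tau(G_0)^2-o(1)$.
Take $G=G_1+\ol{G_1}$ and $\gamma(\theta)=\theta^2/(2n^2)$.
\end{proof}

\begin{lemma}\label{lem:tracehalf}
For each $\theta\in(0,1)$ there is $\theta'\in(0,\theta)$ such that, whenever $r\in B$ is positive with $\hat r>\theta$ on $\mathcal T$, some $z\in\Her(r)$ has $z^2=0$ and $\hat z>\theta'$ on $\mathcal T$.
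\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shrink} to $r$, put $\gamma=\gamma(\theta)$, and choose $t>0$ with $\widehat{G_{[2t]}}>\gamma$ on $\mathcal T$.
By \eqref{eq:complement} there is a positive $r'\in\Her(r)$, orthogonal to $G_{[t]}$, with $\hat r'>3\theta/4$.
All elements of $X=\ol{r'BG_{[t]}}$ have square zero.
Choose a full $e$ with $\hat e<\gamma/(2m)$.
Lemma~\ref{lem:comp}, applied to $G_{[t]}$ and $r'\oplus e$, gives
\[
G_{[2t]}=\sum_{i=1}^m(z_i^*z_i+y_i^*y_i),\qquad z_i\in X,\quad y_i\in\ol{eB}.
\]
Hence $\max_i\hat z_i>\gamma/(2m)$ on $\mathcal T$.

It remains to merge the $z_i$.
Suppose that $z_1,\dots,z_k\in X$ satisfy $\max_i\hat z_i>\sigma$ on $\mathcal T$.
The set $S$ on which $\hat z_2,\dots,\hat z_k\le\sigma$ is compact.
Apply Lemma~\ref{lem:shrink} to $z_1^*z_1$, $\sigma$ and $S$, obtaining $G'$, and put $z=z_1G'+\epsilon z_2\in X$.
Since $\widehat{z_1G'}=\hat G'$, for small $\epsilon>0$ we have $\hat z>\gamma(\sigma)$ on $S$.
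Where $\hat z_2>\sigma$, we have $\hat z\ge\hat z_2-\hat G'>3\sigma/4$.
So the shorter list $z,z_3,\dots,z_k$ has maximum greater than $\gamma(\sigma)$.
After $m-1$ steps one element is left, with a lower bound depending only on $\theta$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
Replacing $B$ by a matrix algebra over it, write $\kappa=[B]-[Q]$.
Choose $\theta\in(0,1)$ with $\tau(\kappa)>2\theta$ on $\mathcal T$.
We first find a full positive $h$ such that, for $H=\ol{hB}$,
\begin{equation}\label{eq:room}
H\oplus H\text{ embeds in }\ol{rB}\text{ for every full positive $r\in B$ with }\hat r>2\theta .
\end{equation}
Choose $n$ with $2^n\ge m$, and let $\theta''$ result from $\theta$ by $n$ applications of Lemma~\ref{lem:tracehalf}.
Choose a full $e$ with $4\hat e\le\theta''$, and $t>0$ such that $h=e_{[t]}$ is still full.

Given $r$, Lemma~\ref{lem:fullhalf} provides a full $v\in\ol{rBe}$.
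Then $a=vv^*\in\Her(r)$ has $\hat a\le\theta$, and $a_{[s]}$ is full for some $s>0$.
By \eqref{eq:complement} there is a positive $r'\in\Her(r)$, orthogonal to $a_{[s]}$, with $\hat r'>\theta$.
Halve $n$ times, inside $a_{[s]}$ by Lemma~\ref{lem:fullhalf} and inside $r'$ by Lemma~\ref{lem:tracehalf}.
This gives positive $y_1,y_2$, with $y_1$ full and $\hat y_2>\theta''$, such that $m$ copies of $\ol{y_1B}\oplus\ol{y_2B}$ embed in $\ol{rB}$.
Lemma~\ref{lem:comp} for $e\oplus e$ and $y_1\oplus y_2$ now proves \eqref{eq:room}.

Since $h$ is full, there are maps $\xi_1,\dots,\xi_q\colon Q\to H$ with $\sum\xi_i^*\xi_i$ invertible.
By downward induction on $k$, we construct $w_k\colon Q\to B$ such that $w_k^*w_k+\sum_{i\le k}\xi_i^*\xi_i$ is invertible and $\ker w_k^*$ contains a full element.
Start with $w_q=0$.
Given $w=w_k$, choose $\eta>0$ such that $(w^*w)_{[\eta]}+\sum_{i\le k}\xi_i^*\xi_i$ is still invertible.
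The element $r=(\eta-ww^*)_+$ acts as $\eta$ on $\ker w^*$, so it is full, and $\hat r(\tau)\ge\tau(\kappa)>2\theta$.
By \eqref{eq:room} there are embeddings $\iota_1,\iota_2\colon H\to\ol{rB}$ with orthogonal ranges.
Put
\[
w_{k-1}=w\,f(w^*w)+\iota_1\xi_k,\qquad f(s)=(1-\eta/s)_+^{1/2}.
\]
The range of the first term is orthogonal to $\ol{rB}$.
So $w_{k-1}^*w_{k-1}=(w^*w)_{[\eta]}+\xi_k^*\xi_k$, and the full element $\iota_2(h)$ lies in $\ker w_{k-1}^*$.
In the end $w_0$ is split injective, and $\ker w_0^*$ is a full module of class $\kappa$.
\end{proof}

\begin{remark}
In the presence of finite-dimensional representations we have described the classes that occur only through the order of $K_0(R)$, in part 3 of Theorem~\ref{th:main}.
We do not claim a description by traces in that generality.
\end{remark}

\section{The tenfold way and magnetic groups}
\label{sec:examples}

\subsection{Optimality}

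Let $D$ now be one of the ten real $\Z_2$-graded division algebras, and $J_0$ a full polarization over $D$.
By \eqref{eq:fib}, the orbit of $J_0$ is homotopy equivalent to a classical symmetric space.
Table~\ref{tab:ten} lists these spaces and the values $c_0=c(J_0)$.

\begin{table}[h!]
\centering
\begin{tabular}{l|l|l|l}
Class & $D$ & Orbit & $c_0$\\ \hline
A & $\C$ & $U(p+q)/U(p)\times U(q)$ & $2\min(p,q)+1$\\
AIII & $\C l_1$ & $U(n)$ & $2n$\\ \hline
D & $\R$ & $O(2n)/U(n)$ & $2n-1$\\
BDI & $Cl_{+1}$ & $O(n)$ & $n-1$\\
AI & $Cl_{+2}$ & $O(p+q)/O(p)\times O(q)$ & $\min(p,q)$\\
CI & $Cl_{+3}$ & $U(n)/O(n)$ & $n$\\
C & $\mathbb H$ & $Sp(n)/U(n)$ & $2n+1$\\
CII & $Cl_{-3}$ & $Sp(n)$ & $4n+2$\\
AII & $Cl_{-2}$ & $Sp(p+q)/Sp(p)\times Sp(q)$ & $4\min(p,q)+3$\\
DIII & $Cl_{-1}$ & $U(2n)/Sp(n)$ & $4n$
\end{tabular}
\caption{The stable range for the ten graded division algebras.}
\label{tab:ten}
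\end{table}

\begin{proposition}
Let $A=C(S^k)\otimes D$ with $0\le k<c_0$, and let $J$ be constant with value $J_0$.
Then $c(J)=c_0-k$, and part 2 of Theorem~\ref{th:main} is false with $c(J)+1$ in place of $c(J)$.
\end{proposition}

\begin{proof}
The strata are unions of copies of $S^k$, which gives the value of $c(J)$.
Over $D$ itself, let $F$ be the homotopy fibre of the stabilization map on the orbit of $J_0$.
By \eqref{eq:fib} it is the homotopy fibre of $V_R\to V_D$, where $V_B$ is the quotient of the stable automorphism group by the unstable one.
The space $V_B$ is equivalent to a product of infinite Stiefel manifolds, and its first nonzero homotopy group has degree $s_B+1$.

If $s_D\neq s_R$, the long exact sequence gives $\pi_{c_0}(F)\neq0$.
Equality $s_D=s_R$ occurs only in classes AIII, BDI and CII.
There $V_R\to V_D$ is a diagonal map, so $F\simeq\Omega V_R$ and again $\pi_{c_0}(F)\ne0$.
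Over $A$ the fibre is $\operatorname{Map}(S^k,F)$, and its homotopy group in degree $c_0-k$ contains $\pi_{c_0}(F)$.
So stabilization is not injective in degree $c(J)$ or not surjective in degree $c(J)+1$.
\end{proof}

The hypotheses in part 1 of Theorem~\ref{th:main} are also needed, already in the setting of Example~\ref{ex:classA}.

\begin{example}[Hopf insulator]
Take $A=C^*(\Z^3)\otimes\C$ with one valence band and one conduction band, so that $c=0$.
Composing the collapse map $T^3\to S^3$ with the Hopf map gives a full polarization.
It has the same $K$-theory class as a constant one, but is not homotopic to it~\cite{MRW}.
\end{example}

\begin{example}[nuclear dimension and fullness]
R\o rdam~\cite{Ror} constructed a separable simple nuclear complex algebra with a nonzero finite projection $p$ and an infinite projection.
Passing to a corner of a matrix algebra, we get such an algebra $A$ with infinite unit.
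By \cite{Cu} there is an infinite projection $p'\in A$ with $[p']=[p]$ in $K_0(A)$.
The projections $p\oplus0$ and $p'\oplus0$ define full polarizations on $A^2$ with $c=\infty$ and the same class.
They are not homotopic, so nuclearity alone is not enough.

The Cuntz algebra $\mathcal O_2$ has finite nuclear dimension and vanishing $K$-theory.
On a nonzero module the polarizations $\pm i$ are distinct isolated points, so fullness cannot be dropped either.
\end{example}

\subsection{Phases protected by a magnetic group}

Let $G^\tau$ be a Freed--Moore group in the sense of \cite{St}, and suppose that $\Gamma=G^\tau/U(1)$ is discrete and virtually polycyclic.
This includes every magnetic space group in every dimension, combined with any finite internal symmetry, with or without time reversal and particle-hole symmetry.
Let $A$ be the unit charge group algebra, graded by time reversal.
Let $\Gamma_0\subseteq\Gamma$ be the subgroup, of index at most two, which acts trivially on $U(1)$.

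The complexification $A_\C$ is either a sum of two twisted group $C^*$-algebras of $\Gamma$, or the algebra of $2\times2$ matrices over a twisted group $C^*$-algebra of $\Gamma_0$.
Eckhardt and Wu proved that twisted group $C^*$-algebras of virtually polycyclic groups have finite nuclear dimension~\cite{EW}.
The algebra $R$ is the unit charge algebra of an extension of $\Gamma\times\Z_2$, so it has finite nuclear dimension too.
Thus Theorem~\ref{th:main} and Conclusion~\ref{con:band} apply for all values of the magnetic field.

Say that the flux is \emph{irrational} if two elements of $G^\tau$ lying over $\Gamma_0$ have as commutator an element of $U(1)$ of infinite order.
Taking determinants shows that $A$ then has no finite-dimensional representations, so Theorem~\ref{th:complete} applies.

\begin{conclusion}
At irrational flux, stabilization does not merge any two full phases.
On a fixed Majorana space the full phases are exactly the classes in $K_2(A^{op})$ whose band class has strictly positive traces.
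\end{conclusion}

\end{document}
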